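\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\pf}[1]{\medskip\noindent\underline{Proof of #1.}\ }
\newcommand{\EOP}{\hfill\rule{0.5em}{0.5em}\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{\bf Almost global synchronization on time-varying undirected networks. The weighted and the switching cases.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $N$ identical agents on the sphere $\Sp^d$ which attract each other through symmetric time-dependent weights $a_{ij}(t)$. For $d=1$ this is the Kuramoto model. On a fixed graph, almost every solution synchronizes if the graph is dense enough or, when $d\ge2$, merely connected. How close to all-to-all must a time-varying coupling be for this to remain true? We show that the tolerance is of order exactly $1/N$, in every dimension. Almost every solution synchronizes if $\sup|a_{ij}-1|<1/(4N)$. For all large $N$, however, there are periodic weights with $|a_{ij}-1|\le C/N$ for which the order parameter tends to zero from an open set of initial conditions. Synchronization also fails for some periodically switching undirected graphs whose minimum degree never drops below $N-C'$. The constants depend only on $d$.
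\end{abstract}

\noindent{\bf Notation.} For $p\in\Sp^d\subset\R^{d+1}$ let $P(p)=I-pp^\top$. An array $v=(v_1,\dots,v_N)$ of vectors of $\R^{d+1}$ is identified with the $N\times(d+1)$ matrix with rows $v_i^\top$, so that $v^\top w=\sum_iv_iw_i^\top$. We put $\langle v,w\rangle=\sum_iv_i\cdot w_i$ and $\bar v=\frac1N\sum_iv_i$. Given $x\in(\Sp^d)^N$, the array $v$ is \emph{tangent} if $v_i\perp x_i$ for all $i$. We write $Pv=(P(x_i)v_i)_i$ and, for $f\in\R^{d+1}$, $f^x=(P(x_i)f)_i$. Finally, $\cK(x)=\{(\Omega x_i)_i:\Omega^\top=-\Omega\}$ is the space of infinitesimal rotations.

\section{Introduction}

We study the system
\begin{equation}\label{sys}
\dot x_i=\frac1N\sum_{j=1}^Na_{ij}(t)P(x_i)x_j,\qquad x_i\in\Sp^d,\qquad a_{ij}=a_{ji}.
\end{equation}
On the circle it reads $\dot\theta_i=\frac1N\sum_ja_{ij}(t)\sin(\theta_j-\theta_i)$. A solution \emph{synchronizes} if its order parameter $|\bar x(t)|$ tends to $1$. A configuration made of two antipodal groups is an equilibrium for all weights, so the most one can ask is that almost every solution synchronize.

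For constant weights \eqref{sys} is a gradient flow, and a great deal is known. When $d\ge2$, Markdahl, Thunberg and Gon\c calves \cite{MTG} proved almost global synchronization on every connected graph. In Euclidean space, consensus is insensitive to switching \cite{Moreau}. This raises a first question.
\begin{quote}
(Q1)\ \ For $d\ge2$, does almost every solution still synchronize when the network switches among connected undirected graphs?
\end{quote}

On the circle connectedness is not enough, but density is. Taylor \cite{Taylor} excluded stable nonsynchronous equilibria when the minimum degree is at least $0.9395(N-1)$. The constant was lowered in a series of works, among them \cite{LXB,KST,LZ}; see \cite{TSS} for examples in the opposite direction. O'Keeffe \cite{OK} obtained almost global synchronization above $0.717$, and the recent preprints \cite{crit1,crit2} identify the critical connectivity as $0.6929\ldots$ All these results concern a fixed graph.
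\begin{quote}
(Q2)\ \ Is there $\mu<1$ such that almost every solution synchronizes whenever the graph is undirected and has minimum degree at least $\mu N$ at all times?
\end{quote}
The same issue can be stated as a question of robustness.
\begin{quote}
(Q3)\ \ How large may symmetric fluctuations of the weights around $a_{ij}\equiv1$ be, if almost global synchronization is to be guaranteed?
\end{quote}

To our knowledge these questions have been open. The convergence theorems for arbitrary switching assume that the agents start in a semicircle or a hemisphere \cite{SS,TMBG}. The closest negative result is due to Sidorenko and Thunberg \cite{ST}, who construct attracting rotations for a discrete-time algorithm on $\Sp^1$ and $\Sp^2$. Their weights are constant and nonsymmetric. Here the interaction is reciprocal at every instant, and each of the graphs that we use would, if held fixed, synchronize almost every solution.

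We answer (Q3) up to a constant depending on $d$: the tolerance is at least $1/(4N)$ (Theorem~\ref{small}) and at most $C/N$ (Theorem~\ref{main}). We then answer (Q1) and (Q2) negatively. It is enough to remove from the complete graph, at each time, a bounded number of edges per vertex (Theorem~\ref{graphs}).

Here is the mechanism. Under all-to-all coupling, a configuration with $\bar x=0$ has at most $d+1$ unstable directions, with rates at most $1$. If the agents form a bounded number of clusters, an extra attraction of order $1/M$ inside the clusters contracts all but a bounded number of directions at rate $2/M$. We alternate long rests at such a configuration with a closed manoeuvre that permutes the directions. A perturbation amplified during one rest is then damped during the next $M$, and the damping wins. There is room for $M$ of order $N$. Moving unstable directions into stable ones is the idea behind Leonov's treatment of Brockett's stabilization problem \cite{Leonov}. The difficulty here is to do it exactly, with controls of size $1/N$, against an instability of order one. We achieve this by bringing the agents close to a pair of antipodal points, where one unstable rate drops to order $1/N$.

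Section~\ref{sec:small} gives the definitions and the positive result. The manoeuvre is built in Section~\ref{sec:steer} and used in Section~\ref{sec:main}, first for weights and then for graphs. The Appendix proves a continuity property needed to pass from the former to the latter.

\section{Definitions and the case of small fluctuations}\label{sec:small}

\begin{deff}[$\delta$-weight]
A \emph{$\delta$-weight} is a measurable family of symmetric matrices $(a_{ij}(t))$, $t\ge0$, with $|a_{ij}(t)-1|\le\delta$.
\end{deff}

The diagonal entries have no effect on \eqref{sys}. Writing $a_{ij}=1+NB_{ij}$, the system becomes
\begin{equation}\label{sysB}
\dot x_i=P(x_i)\big(\bar x+(Bx)_i\big).
\end{equation}

\begin{thm}\label{small}
Let $d\ge1$ and $\delta<1/(4N)$. For every $\delta$-weight, almost every solution of \eqref{sys} synchronizes.
\end{thm}

\pf{Theorem~\ref{small}}
We use a volume argument where $\bar x$ is small and the Hadamard--Perron cone argument elsewhere. The divergence of \eqref{sys} on $(\Sp^d)^N$ is
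\[
-\frac dN\sum_{i\ne j}a_{ij}\,x_i\cdot x_j\ge d\,(1-N|\bar x|^2-N\delta).
\]
This is at least $d/2$ when $|\bar x|\le2\delta$. The total volume being finite, the initial conditions for which $|\bar x(t)|\le2\delta$ for all $t\geq0$ form a null set.

Consider any other solution. While $\bar x\neq0$, put $\nu=\bar x/|\bar x|$, $s_i=|P(x_i)\nu|$ and $\Lambda=\frac1N\sum_is_i^2$. Since $|P(x_i)x_j|\le s_i+s_j$,
\[
\frac d{dt}|\bar x|=\Lambda|\bar x|+\frac1N\sum_{i,j}B_{ij}\,P(x_i)\nu\cdot P(x_i)x_j\ge\Lambda\,(|\bar x|-2\delta).
\]
Thus $|\bar x|$ is nondecreasing once it exceeds $2\delta$, and $\int^\infty\Lambda<\infty$. As $\Lambda$ is Lipschitz from then on, it tends to zero. The signs $\sigma_i$ of $x_i\cdot\nu$ are therefore eventually constant, and $y_i=\sigma_ix_i$ satisfies $|y_i-\nu|\le\sqrt2s_i$. By symmetry of the weights,
\[
\frac d{dt}\bar y=\frac1{N^2}\sum_{i<j}a_{ij}\sigma_i\sigma_j(1-y_i\cdot y_j)(y_i+y_j)=O(\Lambda).
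\]
Hence $x_i(t)\to\sigma_ie$ for some $e\in\Sp^d$. The number $\rho=\frac1N\sum_i\sigma_i=\lim|\bar x|$ is positive, so $\rho\ge1/N$. It remains to show that limits with $\rho<1$ arise only from a null set.

Near such a limit use the coordinates $\xi_i=P(e)x_i\in e^\perp$. The linear part of \eqref{sys} is $\dot\xi_i=\frac1N\sum_ja_{ij}(\xi_j-\sigma_i\sigma_j\xi_i)$. On a small closed ball the system therefore takes the form $\dot\xi=L\xi+g(t,\xi)$, where $(L\xi)_i=\bar\xi-\rho\sigma_i\xi_i$ and $g(t,\cdot)$ has a Lipschitz constant $\ell<1/(2N)$ independent of $t$. The operator $L$ is symmetric. It equals $\mp\rho$ on arrays of zero sum supported on $\{\sigma_i=\pm1\}$. It annihilates $(\sigma_if)_i$ and fixes $((1-\rho\sigma_i)f)_i$ for $f\perp e$. So its positive spectral subspace $X_+$ is nontrivial, and $L\ge1/N$ there.

Let $\eta=\eta_++\eta_-\in X_+\oplus X_+^\perp$ be the difference of two solutions which stay in the ball for $t\ge t_0$, and let $Q=|\eta_+|^2-|\eta_-|^2$. Whenever $Q>0$,
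\[
\tfrac12\dot Q\ge\tfrac1N|\eta_+|^2-\ell|\eta|^2\ge(\tfrac1N-2\ell)Q.
\]
Since $Q$ is bounded, $Q(t_0)\le0$. The values at $t_0$ of such solutions thus form a closed set meeting each translate of $X_+$ at most once. By Fubini's theorem this set is null. Finitely many balls cover all the limits in question by their interiors, $t_0$ can be taken to be an integer, and the flow preserves null sets. \EOP

\section{Steering the linearized system}\label{sec:steer}

From now on $d\ge1$ is fixed, $N$ is large in terms of $d$, and $B$ is regarded as a control. Along a solution with $\bar x\equiv0$, the variational equation of \eqref{sysB} is
\begin{equation}\label{var}
\dot v_i=P(x_i)\bar v+P(x_i)(Bv)_i-\big(v_i\cdot(Bx)_i\big)x_i-\big(x_i\cdot(Bx)_i\big)v_i .
\end{equation}
We call its flow the \emph{tangent map}. By rotation invariance it sends $\cK(x(0))$ onto $\cK(x(t))$.

A \emph{state of order $K$} is a tuple $z=(x,u^1,\dots,u^K)$ with each $u^a$ tangent at $x$. Its entries $z_i$ lie in the connected analytic manifold
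\[
\cM_K=\{(p,q^1,\dots,q^K):p\in\Sp^d,\ q^a\perp p\}.
\]
We denote by $Z$ the block matrix $[x,u^1,\dots,u^K]$ and set $E_a(z)=\cK(x)+\spn(u^1,\dots,u^a)$.

Write $N=2^{d+1}n+r$ with $n$ even and $2\le r\le2^{d+2}+1$. Set $r$ agents aside as \emph{spectators}. Place them in antipodal pairs on a coordinate axis, with three of them forming an equilateral triangle in a coordinate plane if $r$ is odd. Label the other, \emph{regular}, agents by pairs $(g,\ell)$, where $1\le\ell\le n$ and $g$ runs over the group $G$ of diagonal matrices with entries $\pm1$.

Let $\cF_K$ be the space of functions on $\cM_K$ of the form
\begin{equation}\label{phi}
\varphi=c_0\cdot p+\sum_ac_a\cdot q^a+p^\top C_0p+\sum_ap^\top C_aq^a,
\end{equation}
where $C_0$ is symmetric and $C_1,\dots,C_K$ are traceless. The coefficients are determined by $\varphi$. Indeed, suppose $\varphi\equiv0$. Taking all $q^a=0$ and comparing $p$ with $-p$ gives $c_0=0$ and $C_0=0$. Next, $c_a+C_a^\top p$ is parallel to $p$ for every $p$. The same comparison gives $c_a=0$ and shows that $C_a$ is scalar, hence zero.

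We have $D_K:=\dim\cF_K\le(K+1)(d+1)(d+2)$. Call a subset of $\cM_K$ \emph{determining} if no nonzero $\varphi\in\cF_K$ vanishes on it. Nonempty open sets are determining by analyticity, and every determining set contains one with $D_K$ points.

\begin{deff}[Symmetric and generic states]
A state is \emph{symmetric} if $z_{(g,\ell)}=gz_\ell$ for some \emph{representatives} $z_1,\dots,z_n\in\cM_K$, and the spectators are at the positions above with $u_i^a=0$. A state is \emph{generic} if the entries of its regular agents form a determining set.
\end{deff}

At a symmetric state, $\bar x=0$, all elements of $E_K(z)$ have mean zero, and $S=x^\top x/N$ is diagonal.

\begin{deff}[Steering]
Given a constant $A$, a \emph{manoeuvre} is a piecewise continuous symmetric control $B$ on a compact interval with $N|B_{ij}|\le A/N$. It \emph{steers} $z$ to $\tilde z$ if it takes $x$ to $\tilde x$, keeps $\bar x\equiv0$, and its tangent map sends $E_a(z)$ onto $E_a(\tilde z)$ for every $a$.
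\end{deff}

This section is devoted to the following result.

\begin{prop}\label{steer}
There is $A=A(d)$ such that the following holds for large $N$ and $n\ge3D_K$. Let $x$ be generic and symmetric as a state of order $0$, and let $v^1,\dots,v^K$ be tangent at $x$ and independent modulo $\cK(x)$. Then $(x,v^1,\dots,v^K)$ can be steered to any generic symmetric state of order $K$.
\end{prop}

\pf{Proposition~\ref{steer}}
We begin with three algebraic observations. First, if $V$ has full column rank, $V^+=(V^\top V)^{-1}V^\top$, and $V^\top W$ is symmetric, then
\begin{equation}\label{B}
B=WV^++(WV^+)^\top-(V^+)^\top V^\top WV^+
\end{equation}
is symmetric and satisfies $BV=W$.

Second, a generic state has the following two properties, whether or not the spectators are included.
\begin{description}
\item[(G1)] The map $(\lambda_i)\mapsto\big(\sum_i\lambda_ix_ix_i^\top,(\sum_i\lambda_iu_i^ax_i^\top)_{a}\big)$ is onto the tuples consisting of one symmetric and $K$ traceless matrices.
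\item[(G2)] For $f\ne0$, the matrix $[Z,f^x]$ has full column rank.
\end{description}
Property (G1) is dual to the independence of the quadratic terms in \eqref{phi}. For (G2), note that
\begin{equation}\label{quad}
c\cdot P(p)f=p^\top\big((\operatorname{tr}\Sigma)I-\Sigma\big)p,\qquad\Sigma=\tfrac12(cf^\top+fc^\top),
\end{equation}
and that $c\mapsto\Sigma$ and $\Sigma\mapsto(\operatorname{tr}\Sigma)I-\Sigma$ are injective.

Third, fix a coordinate vector $e$ and let $g_e=e\cdot ge$. Call an array on the regular agents \emph{equivariant} if $v_{(g,\ell)}=gv_{(I,\ell)}$, and \emph{twisted} if $v_{(g,\ell)}=g_e\,gv_{(I,\ell)}$. If $x$ is equivariant, then $e^x$ is twisted. For such arrays,
\begin{equation}\label{par}
v^\top w\text{ is diagonal if $v,w$ are of the same kind, and zero otherwise.}
\end{equation}
In the first case $v^\top w$ commutes with $G$. In the second, the terms $g$ and $-g$ cancel.

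The first lemma moves between states that are already generic and symmetric.

\begin{lemma}\label{transport}
Let $n\ge3D_K$, let $z,\tilde z$ be generic symmetric states of order $K$, and let $e$ be a coordinate vector. For any $A>0$, some manoeuvre steers $z$ to $\tilde z$ and sends $e^x$ to a positive multiple of $e^{\tilde x}$.
\end{lemma}

\pf{Lemma~\ref{transport}}
For each of the two states, at most $D_K$ representatives suffice to make it generic. Choose $D_K$ further indices. Move their representatives to a determining set, then move all the others to their final positions, and then move the chosen ones to theirs. This gives a piecewise smooth path $z(s)$, $0\le s\le1$, of generic symmetric states.

Denoting $d/ds$ by a prime, we may assume that
\begin{equation}\label{hor}
\langle u^a,(u^b)'\rangle=\langle(u^a)',u^b\rangle,\qquad 1\le a<b\le K.
\end{equation}
To arrange this, replace successively each $u^b$ by $u^b+\sum_{c<b}\gamma_c(s)u^c$ with $\gamma_c(0)=0$. Given \eqref{hor} for smaller indices, the conditions for $b$ prescribe $\sum_c\gamma_c'\langle u^a,u^c\rangle$ for $a<b$, and this Gram matrix is invertible. The replacement preserves symmetry, genericity and the spaces $E_a$.

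We now work on the regular agents. Put $u^0=x$ and $w^0=x'$. For $b=1,\dots,K$ we choose an equivariant array $w_i^b=(u_i^b)'+\lambda_i^bx_i$ such that
\begin{equation}\label{lam}
\sum_i\lambda_i^bu_i^ax_i^\top=(w^a)^\top u^b-(u^a)^\top(u^b)',\qquad0\le a<b.
\end{equation}
The right-hand sides are diagonal by \eqref{par}, and traceless for $a\ge1$ by \eqref{hor}. So (G1) gives a solution. The solution of least norm is piecewise continuous in $s$. By uniqueness it is $G$-invariant, so $w^b$ is indeed equivariant.

Let $V=[u^0,\dots,u^K,e^x]$ and $W=[w^0,\dots,w^K,(e^x)']$. By \eqref{par} and \eqref{lam}, $V^\top W$ is symmetric, and by (G2) $V$ has full column rank. Define $B(s)$ by \eqref{B}, extended by zero to the spectators. Then $Bx=x'$. If $v$ is one of $u^1,\dots,u^K,e^x$, the last three terms of \eqref{var} add up to
\[
P(x_i)v_i'-(v_i\cdot x_i')x_i=v_i'.
\]
Use the control $L^{-1}B(t/L)$ on $[0,L]$, which is a manoeuvre for large $L$. Then $x(t/L)$ solves \eqref{sysB} and $u^a(t/L)$ solves \eqref{var}. The mean of $e^x$ is $(1-e\cdot Se)e$. Hence $c(t)e^{x(t/L)}$ also solves \eqref{var}, where $\dot c=(1-e\cdot Se)c$ and $c(0)=1$. \EOP

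For a symmetric state $z$, let $\cB(z)$ be the space of symmetric matrices $B$ with $BZ=0$. Controls with values in $\cB(z)$ leave $z$ fixed, and reduce \eqref{var} to
\begin{equation}\label{frozen}
\dot v=\bar v^{\,x}+PBv.
\end{equation}

\begin{lemma}\label{act}
Let $z$ be generic and symmetric of order $K$, and let $v$ be tangent.
\begin{description}
\item[$(i)$] If $v\notin E_K(z)$, then $PBv$ has nonzero mean for some $B\in\cB(z)$.
\item[$(ii)$] If $(z,v)$ is generic and $\zeta\perp E_K(z)$ is tangent, then $PBv=\zeta$ for some $B\in\cB(z)$, depending linearly on $\zeta$ and continuously on $v$.
\end{description}
\end{lemma}

\pf{Lemma~\ref{act}}
$(i)$ Suppose all the means vanish. Let $\Pi$ be the orthogonal projection of $\R^N$ onto $\ker Z^\top$, and put $Y=\Pi f^x$ for some $f\ne0$. For every symmetric $B$ we have $\Pi B\Pi\in\cB(z)$, and so $\operatorname{tr}(Y^\top B\,\Pi v)=0$. Thus $(\Pi v)Y^\top$ is skew-symmetric. By (G2) $Y$ has full column rank, and
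\[
\Pi v=-Y(\Pi v)^\top Y(Y^\top Y)^{-1}.
\]
Each coordinate of $v_i$ is therefore a linear function of $z_i$ plus a term $c\cdot P(x_i)f$, with coefficients independent of $i$. By genericity and \eqref{quad}, the quadratic form $(c\cdot p)(f\cdot p)$ does not depend on the choice of $f$. It vanishes on every hyperplane $f^\perp$, so it is zero.

We conclude that $v_i=\Omega x_i+\sum_aC_au_i^a$ for some matrices $\Omega,C_a$. Since $x_i\cdot v_i=0$, genericity forces $\Omega$ to be skew-symmetric and each $C_a$ to be scalar. Hence $v\in E_K(z)$.

$(ii)$ By assumption $x^\top\zeta$ is symmetric and each $(u^a)^\top\zeta$ is traceless. By (G1) for $(z,v)$, there is $\lambda$ such that $w_i=\zeta_i+\lambda_ix_i$ satisfies $Z^\top w=0$ and makes $v^\top w$ symmetric. Take $\lambda$ of least norm, and apply \eqref{B} with $V=[Z,v]$ and $W=[0,w]$. \EOP

The next lemma turns an unstable direction into a neutral one. It is the only place where the control cannot be made arbitrarily small, and it fixes the value of $A$.

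\begin{lemma}\label{turn}
There is $A=A(d)$ with the following property. Let $n\ge3D_{K+1}$ and let $e$ be a coordinate vector. Then there exist a generic symmetric state $(z,y)$ of order $K+1$ and a manoeuvre with values in $\cB(z)$ which sends $e^x$ to a vector $v^\circ$ of mean zero. Moreover $v^\circ,y\perp E_K(z)$, and $(z,v)$ is generic for every $v$ in the segment $[v^\circ,y]$.
\end{lemma}

\pf{Lemma~\ref{turn}}
Choose $\varepsilon\in(0,\pi/2)$ with $(N-r)\sin^2\varepsilon=3r/2$. Let $p=\cos\varepsilon\,e+d^{-1/2}\sin\varepsilon\sum_ff$, the sum being over the coordinate vectors $f\ne e$. Choose a determining family $(\alpha_j,\beta_j)\in\cM_{K+1}$, $1\le j\le n/2$, close to the reference point $(p,0,\dots,0,P(p)e)$. Here $\alpha_j\in\cM_K$. Define $(z,y)$ by the representatives
\[
z_{2j-1}=z_{2j}=\alpha_j,\qquad -y_{2j-1}=y_{2j}=\beta_j.
\]
Split $e^x=Y+Y_0$, with $Y$ supported on the regular agents and $Y_0$ on the spectators. Then $Z^\top y=0$ by construction, and $Z^\top Y=0$ by \eqref{par}. Also $Y_0\perp E_K(z)$, since the spectators' positions sum to zero and their $u_i^a$ vanish. Finally $\bar Y=\gamma e$ and $\bar Y_0=\gamma_0e$, where
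\[
0\le\gamma_0\le r/N\le\gamma\le2r/N
\]
if the family is close enough to the reference point.

Put $L=1/(20\gamma)$. On $[0,4L]$ define
\[
c_1=1-t/L,\qquad c_2=t/L,\qquad\dot c_0=h:=\gamma_0c_0+\gamma c_1,\qquad c_0(0)=1.
\]
As long as $|c_0|\le2$ we have $|h|\le5\gamma$, so both bounds hold on all of $[0,4L]$. Hence $h(0)>0>h(4L)$, and $h(t_1)=0$ for some $t_1\in(0,4L)$.

Define $B(t)$ by \eqref{B} with
\[
V=c_1Y+c_2y,\qquad W=-(L^{-1}+h)Y+L^{-1}y.
\]
This is legitimate: by \eqref{par}, $V^\top W$ is diagonal and $V^\top V=c_1^2Y^\top Y+c_2^2y^\top y$, which is invertible by (G2). We have $BZ=0$ and $BY_0=0$. Therefore $v=c_0Y_0+c_1Y+c_2y$, whose mean is $he$, solves \eqref{frozen} with $v(0)=e^x$. Set $v^\circ=v(t_1)$.

To bound $B$, first replace $Y$ and $y$ by their values when the whole family sits at the reference point. On the regular agents, the columns of $Y$ are then nonzero multiples of the sign vectors $1$ and $g_eg_f$. Those of $y$ are obtained from them by multiplication by $(-1)^\ell g_e$. All these columns are mutually orthogonal. Formula \eqref{B} is unchanged if corresponding columns of $V$ and $W$ are rescaled by the same factor, so we may take their entries to be $\pm1$. Then
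\[
V^\top V=(N-r)(c_1^2+c_2^2)I,\qquad c_1^2+c_2^2\ge\tfrac12,
\]
the entries of $V$ are bounded by $7$, and those of $W$ by $45\gamma\le90r/N$. Thus \eqref{B} gives $|B_{ij}|\le A/(2N^2)$ with $A=A(d)$. For fixed $N$ the scalar coefficients in $V,W$ range over a compact set. By continuity, $|B_{ij}|\le A/N^2$ for a family close enough to the reference point.

It remains to check genericity. On the regular agents, any $v\in[v^\circ,y]$ equals $b_1Y+b_2y$ with $b_2>0$. Let $\varphi\in\cF_{K+1}$ vanish on the regular entries of $(z,v)$. Subtracting its values at the agents $(I,2j-1)$ and $(I,2j)$ shows that the part of $\varphi$ involving $q^{K+1}$ vanishes at each $(\alpha_j,\beta_j)$. So this part is zero. The remaining part vanishes at each $\alpha_j$, so it is zero too. \EOP

\begin{lemma}\label{step}
Let $n\ge3D_{K+1}$, let $z$ be generic and symmetric of order $K$, and let $v\notin E_K(z)$ be tangent. Then $(z,v)$ can be steered to a generic symmetric state of order $K+1$.
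\end{lemma}

\pf{Lemma~\ref{step}}
Among symmetric states, the generic ones form an open set, and those for which $S$ has distinct diagonal entries form a dense set. By Lemma~\ref{transport} we may assume that $z$ lies in both. We may also assume that $\bar v\ne0$. Otherwise, apply for a short time a small multiple of the control of Lemma~\ref{act}$(i)$.

Now wait for a time $t$ with $B=0$. By \eqref{frozen}, $\frac d{dt}\bar v=(I-S)\bar v$. Among the coordinate vectors $e$ with $e\cdot\bar v(0)\ne0$, take the one for which $\omega=1-e\cdot Se$ is largest. Genericity gives $\omega>0$. Integrating \eqref{frozen}, we get
\[
\exp(-\omega t)\,v(t)\longrightarrow\omega^{-1}\big(e\cdot\bar v(0)\big)\,e^x\qquad(t\to\infty).
\]

Let $(\tilde z,y)$ and $v^\circ$ be given by Lemma~\ref{turn} for this $e$. After the wait, steer $z$ to $\tilde z$ by Lemma~\ref{transport}, and then apply the manoeuvre of Lemma~\ref{turn}. Neither depends on $t$. Rescale the resulting image of $v$ and project it orthogonally onto $E_K(\tilde z)^\perp$. We obtain a vector $v_*$ which tends to $v^\circ$ as $t\to\infty$. It suffices to take $v_*$ to $y$ by a manoeuvre with values in $\cB(\tilde z)$.

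The path $v(s)=v_*+s(y-v_*)/L$, $0\le s\le L$, solves \eqref{frozen} provided that
\[
PBv(s)=\zeta(s):=(y-v_*)/L-(1-s/L)\,\bar v_*^{\,\tilde x}.
\]
We have $\zeta(s)\perp E_K(\tilde z)$, because every $f^{\tilde x}$ is orthogonal to the tangent vectors of mean zero. For large $t$, the path stays in a fixed compact neighbourhood of $[v^\circ,y]$ on which $(\tilde z,v)$ is generic. Lemma~\ref{act}$(ii)$ then provides a control of size $O(L^{-1}+|\bar v_*|)$, with a constant independent of $t$ and $L$. Since $\bar v_*\to0$, this is a manoeuvre when $t$ and $L$ are large. \EOP

Apply Lemma~\ref{step} in turn to the current images of $v^1,\dots,v^K$. Tangent maps are invertible, so these images remain independent modulo $\cK$. We arrive at a generic symmetric state of order $K$, and Lemma~\ref{transport} steers it to the prescribed one. This proves Proposition~\ref{steer}. \EOP

\section{Attracting incoherent motions}\label{sec:main}

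\subsection{Weighted networks}

\begin{thm}\label{main}
For every $d\ge1$ there is $C$ such that, for all sufficiently large $N$, some periodic piecewise continuous $(C/N)$-weight has the following property. System \eqref{sys} has a periodic solution with $\bar x\equiv0$ which is exponentially stable modulo rotations. In particular, $\bar x(t)\to0$ for a nonempty open set of initial conditions.
\end{thm}

\pf{Theorem~\ref{main}}
We first choose the resting configuration. Let $p_1,\dots,p_{D_1}\in\Sp^d$ be the base points of a determining set in $\cM_1$. Split $\{1,\dots,n\}$ into $D_1$ blocks $J_\nu$ whose sizes differ by at most one. Let $x^*$ be the symmetric configuration whose representatives in $J_\nu$ equal $p_\nu$. We call the sets $\{g\}\times J_\nu$ \emph{clusters}. There are $m=2^{d+1}D_1$ of them, and each has at least $N/(4m)$ agents.

Let $X_1$ be the space of tangent vectors which vanish on the spectators and have zero sum on each cluster. Its orthogonal complement consists of the vectors which are constant on each cluster, and it contains $\cK=\cK(x^*)$. So the tangent space is an orthogonal sum $\cK\oplus X_0\oplus X_1$, with $1\le k:=\dim X_0\le(m+r)d$. For a small $c=c(d)>0$, the numbers $M=\lfloor cN\rfloor$ and $K=Mk$ satisfy
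\[
n\ge3D_K,\qquad|J_\nu|\ge2Kd+1.
\]

There are $w^1,\dots,w^K\in X_1$ such that $(x^*,w^1,\dots,w^K)$ is generic and symmetric. To see this, give $2Kd$ of the representatives in $J_\nu$ the vectors of a basis of the fibre $(p_\nu^\perp)^K$ and their negatives, and give the others zero. A function $\varphi\in\cF_K$ is affine on each fibre. If it vanishes on our state, it therefore vanishes on the whole fibre over each $p_\nu$. So do, separately, its part independent of the $q^a$ and its part linear in each $q^a$. Each of these parts can be viewed as an element of $\cF_1$, so $\varphi=0$.

Let $v^1,\dots,v^k$ be a basis of $X_0$. By Proposition~\ref{steer}, we can fix a manoeuvre steering
\[
(x^*,v^1,\dots,v^k,w^1,\dots,w^{K-k})\quad\text{to}\quad(x^*,w^1,\dots,w^K).
\]
Its tangent map preserves $\cK$, and so induces a map $\Phi$ on the quotient by $\cK$, which we identify with $X_0\oplus X_1$. With $F_j=\spn(w^1,\dots,w^{jk})\subset X_1$, we have
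\begin{equation}\label{shift}
\Phi X_0\subset F_1,\qquad\Phi F_j\subset F_{j+1}\quad(1\le j<M).
\end{equation}

Next we define the rest. Put $\kappa=2/M$. Let $B_{ij}=\kappa/|J_\nu|$ if $i$ and $j$ belong to the same cluster $\{g\}\times J_\nu$, and $B_{ij}=0$ otherwise. Then $N|B_{ij}|\le4m\kappa=O(1/N)$, and $x^*$ is an equilibrium. Equation \eqref{var} becomes $\dot v=Hv-\kappa\Pi_1v$, where $Hv=\bar v^{\,x^*}$ and $\Pi_j$ is the orthogonal projection onto $X_j$. The operator $H$ is symmetric, has norm at most $1$, and vanishes on $\cK\oplus X_1$. A rest of duration $\tau$ therefore acts on $X_0\oplus X_1$ as $R_0+R_1$, where
\[
R_0=\exp(\tau H)\Pi_0,\qquad R_1=\exp(-\kappa\tau)\Pi_1 .
\]
The range of $R_0$ is $X_0$, and $\|R_0\|\le\exp(\tau)$.

Alternate a rest and the manoeuvre. This defines a periodic $(C/N)$-weight with $C=C(d)$, and a periodic solution through $x^*$ with $\bar x\equiv0$. By \eqref{shift},
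\[
R_0\Phi(R_1\Phi)^jR_0=0,\qquad0\le j\le M-1.
\]
Hence, in the expansion of $(\Phi R_0+\Phi R_1)^{M+1}$, only the $M+2$ terms containing $R_0$ at most once survive. As $M\kappa=2$,
\[
\big\|(\Phi R_0+\Phi R_1)^{M+1}\big\|\le(M+2)\|\Phi\|^{M+1}\exp(-\tau).
\]
The map $\Phi$ does not depend on $\tau$, so we can fix $\tau$ making this at most $1/4$.

Let $T$ be the length of $M+1$ periods and $\Psi$ the flow of \eqref{sys} from time $0$ to time $T$. The map $\Psi$ is smooth, commutes with rotations and fixes $x^*$. Let $\mathcal O$ be the $SO(d+1)$-orbit of $x^*$. It is a compact submanifold with tangent space $\cK$ at $x^*$. Up to a rotation, any $x$ near $\mathcal O$ has the form $\exp_{x^*}v$ with $v\perp\cK$ and $|v|=\dist(x,\mathcal O)$. Taylor's formula gives, in a neighbourhood of $\mathcal O$,
\begin{equation}\label{trap}
\dist(\Psi(x),\mathcal O)\le\tfrac14|v|+O(|v|^2)\le\tfrac12\dist(x,\mathcal O).
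\end{equation}
Solutions starting on $\mathcal O$ have $\bar x\equiv0$, and the flow is uniformly Lipschitz over $[0,T]$. Iterating \eqref{trap} proves the theorem. \EOP

\begin{rmk}\rm
Intermittent links are often modelled by weights $a_{ij}=k\alpha_{ij}(t)$, where $k>0$ is a gain and the $\alpha_{ij}=\alpha_{ji}$ are $(T,\mu)$-signals in the sense of \cite{CCLS}. This means that $0\le\alpha_{ij}\le1$ and $\int_t^{t+T}\alpha_{ij}\ge\mu$ for all $t$. Divide the weights of Theorem~\ref{main} by $1+C/N$ and rescale time. We see that, for any $\mu<T$ and all large $N$, no gain $k$ guarantees almost global synchronization, even if every pair of agents is linked.
\end{rmk}

\subsection{Switching graphs}

We now require $a_{ij}(t)\in\{0,1\}$.

\begin{thm}\label{graphs}
For every $d\ge1$ there is $C'$ such that the following holds for all sufficiently large $N$ and every $\varepsilon>0$. There is a periodic, piecewise constant family of simple undirected graphs on $N$ vertices, each of minimum degree at least $N-C'$, for which $\sup_{t\ge0}|\bar x(t)|\le\varepsilon$ on a nonempty open set of initial conditions.
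\end{thm}

\pf{Theorem~\ref{graphs}}
Let $\delta=C/N\le1/4$. Dividing the weights of Theorem~\ref{main} by $1+\delta$ and rescaling time, we may write them as $1-h_{ij}(t)$ with $0\le h_{ij}\le2\delta$. We keep the notation $T,\Psi,\mathcal O$. Choose $\eta>0$ so small that \eqref{trap} holds on $U=\{\dist(\cdot,\mathcal O)\le\eta\}$ and that solutions starting in $U$ satisfy $|\bar x|\le\varepsilon/2$ on $[0,T]$.

Number the agents from $1$ to $N$ and colour the edge $\{i,j\}$ by $i+j$ modulo $N$. Edges of the same colour are disjoint. Distribute the colours among $R=\lfloor1/(2\delta)\rfloor$ classes, each containing at most $\lceil N/R\rceil\le4C+1$ colours.

Cut $[0,T]$ into $l$ equal intervals, and cut each such interval $J$ into $R$ equal slots, one per class. During the slot of its class, remove the edge $\{i,j\}$ for a time $\int_Jh_{ij}$. This is possible because $\int_Jh_{ij}\le2\delta|J|\le|J|/R$. Keep the edge present during the rest of $J$, and extend the schedule periodically. At every time each vertex lacks at most $4C+1$ edges, so we can take $C'=4C+2$.

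The new weights have the same integrals over each $J$ as $1-h_{ij}$. They therefore converge to $1-h_{ij}$ weakly-$\star$ as $l\to\infty$. By Proposition~\ref{weak} and \eqref{trap}, for large $l$ the new flow over $[0,T]$ maps $U$ into itself and keeps $|\bar x|\le\varepsilon$ on the way. Periodicity completes the proof. \EOP

\begin{rmk}\rm
The proofs give no useful lower bound on the volume of the basin, no upper bound on the period, and constants $C,C'$ that we have not tried to optimize. In particular, they do not exclude synchronization with high probability from random initial conditions.
\end{rmk}

\section{Appendix}

The following continuity property is classical. Its linear version is proved in the Appendix of \cite{CCLS}.

\begin{prop}\label{weak}
Let $a^l_{ij}$ be uniformly bounded and converge weakly-$\star$ to $a_{ij}$ in $L^\infty(0,T)$. Then the corresponding flows of \eqref{sys} converge uniformly on $[0,T]\times(\Sp^d)^N$.
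\end{prop}

\pf{Proposition~\ref{weak}}
By compactness it suffices to consider solutions $x^l$ whose initial conditions converge. They are uniformly Lipschitz, so every subsequence has a further subsequence converging uniformly to some $x$. Along it, $P(x_i^l)x_j^l\to P(x_i)x_j$ uniformly, and hence
\[
\int_0^ta^l_{ij}P(x^l_i)x^l_j\,ds\longrightarrow\int_0^ta_{ij}P(x_i)x_j\,ds .
\]
Thus $x$ solves the limiting equation. That solution is unique, so the whole sequence converges to it. \EOP

\begin{thebibliography}{99}
\bibitem{CCLS} A.~Chaillet, Y.~Chitour, A.~Lor\'{\i}a, M.~Sigalotti, Uniform stabilization for linear systems with persistency of excitation: the neutrally stable and the double integrator cases, \emph{Math. Control Signals Systems} 20 (2008).
\bibitem{KST} M.~Kassabov, S.~H.~Strogatz, A.~Townsend, Sufficiently dense Kuramoto networks are globally synchronizing, \emph{Chaos} 31 (2021).
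\bibitem{Leonov} G.~A.~Leonov, The Brockett stabilization problem, \emph{Autom. Remote Control} 62 (2001).
\bibitem{LZ} S.~Lepsveridze, S.~Zhang, Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing, arXiv:2608.20010.
\bibitem{LXB} S.~Ling, R.~Xu, A.~S.~Bandeira, On the landscape of synchronization networks: a perspective from nonconvex optimization, \emph{SIAM J. Optim.} 29 (2019).
\bibitem{MTG} J.~Markdahl, J.~Thunberg, J.~Gon\c calves, Almost global consensus on the $n$-sphere, \emph{IEEE Trans. Automat. Control} 63 (2018).
\bibitem{Moreau} L.~Moreau, Stability of multiagent systems with time-dependent communication links, \emph{IEEE Trans. Automat. Control} 50 (2005).
\bibitem{OK} K.~P.~O'Keeffe, Below 3/4: Kuramoto networks with connectivity 0.717 are globally synchronizing, arXiv:2612.02130.
\bibitem{SS} A.~Sarlette, R.~Sepulchre, Synchronization on the circle, arXiv:0901.2408.
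\bibitem{ST} G.~Sidorenko, J.~Thunberg, Attracting rotations obstruct almost-global consensus on spheres over strongly connected graphs, arXiv:2610.28341.
\bibitem{Taylor} R.~Taylor, There is no non-zero stable fixed point for dense networks in the homogeneous Kuramoto model, \emph{J. Phys. A} 45 (2012).
\bibitem{TMBG} J.~Thunberg, J.~Markdahl, F.~Bernard, J.~Gon\c calves, A lifting method for analyzing distributed synchronization on the unit sphere, arXiv:1805.02528.
\bibitem{TSS} A.~Townsend, M.~Stillman, S.~H.~Strogatz, Dense networks that do not synchronize and sparse ones that do, \emph{Chaos} 30 (2020).
\bibitem{crit1} \emph{The critical connectivity of Kuramoto networks is $0.6929077\ldots$}, arXiv:2612.25900.
\bibitem{crit2} \emph{A formally verified proof of the critical connectivity of Kuramoto networks}, arXiv:2612.29420.
\end{thebibliography}
\end{document}
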